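\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\title[Steady states of Lotka--Volterra systems]{Uniqueness and multiplicity of steady states for Lotka--Volterra systems with nonlocal or local dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M[u]=J\star u-u$ with $J$ symmetric, or let $\M$ be the Laplacian. We determine the irreducible, invertible interaction matrices $B$ for which the system
$$
\M[u_i]+u_i\big(a_i(x)-(Bu)_i\big)=0,\qquad i=1,\dots,N,
$$
has at most one positive solution in every periodic or bounded habitat of dimension $n\ge2$. They are those for which $\sum_i\theta_iz_i|z_i|(Bz)_i\ge0$ on $\R^N$ for some positive weights $\theta_i$. For a predator and its prey, with interaction coefficients $b$ and $c$, the condition reads $bc\le 9+6\sqrt3$. We also answer in the negative the uniqueness question for the classical predator--prey system with constant coefficients and Dirichlet conditions: in every dimension $n\ge2$ it can have arbitrarily many stable positive solutions.
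\end{abstract}

\maketitle

\section{Introduction}

A single species with logistic growth in a periodic habitat has at most one positive bounded steady state. This was proved for diffusion by Berestycki, Hamel, and Roques \cite{BHR}, and for symmetric nonlocal dispersal on the line by Coville, D\'avila, and Mart\'inez \cite{CDM}. For several species the corresponding question is whether spatial heterogeneity can create alternative steady states in a community that has only one when it is well mixed. The purpose of this work is to find exactly which interactions rule this out.

We consider the system
\begin{equation}\label{nonlocal}
\M[u_i]+u_i\big(a_i(x)-(Bu)_i\big)=0\quad\text{in }\R^n,\qquad i=1,\dots,N,
\end{equation}
where $\M[u]=J\star u-u$, the functions $a_i$ are bounded, and $B=(b_{ij})$ is a constant real matrix with $b_{ii}>0$. The kernel will always satisfy
\begin{equation}\label{J1}
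J\in C(\R^n),\quad J\ge0,\quad \int_{\R^n}J=1,\quad J(-x)=J(x),
\end{equation}
and in the multiplicity results also
\begin{equation}\label{J2}
\int_{\R^n}|x|^2J(x)\,dx<\infty .
\end{equation}
When the $a_i$ are periodic with respect to a lattice, periodic solutions are understood to have the same periods, and $\CC$ denotes a period cell. We treat in parallel the local problem
\begin{equation}\label{local}
\Delta u_i+u_i\big(a_i(x)-(Bu)_i\big)=0\quad\text{in }\Omega,\qquad i=1,\dots,N,
\end{equation}
with H\"older continuous $a_i$. Here $\Omega$ is a flat torus, or a smooth bounded connected open subset of $\R^n$ with Dirichlet or Neumann conditions. A \emph{coexistence state} is a bounded solution whose components are all positive. It is \emph{nondegenerate} if the linearized operator, acting in $L^2(\CC)^N$ or $L^2(\Omega)^N$, is invertible, and \emph{stable} if the spectrum of this operator lies in the open left half-plane.

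For constant $a_i$ and Neumann conditions, uniqueness follows from Volterra's condition that $\sum_i\theta_iz_i(Bz)_i$ be positive definite for some $\theta_i>0$; see \cite{Goh,Hastings}. For arbitrary $a_i$, the case of two weakly competing species was settled by He and Ni \cite{HN}, and by Bai and Li \cite{BL} for nonlocal dispersal. Their arguments use the order structure of that system. Conditions for more competitors, which involve the habitat or the solution itself, appear in \cite{NSW}.

The correct general condition turns out to be cubic. Set
$$
Q_i(z)=z_i|z_i|\,(Bz)_i,\qquad z\in\R^N .
$$
We say that $B$ satisfies the \emph{cubic condition} if there are $\theta_1,\dots,\theta_N>0$ such that
\begin{equation}\label{cubic}
\sum_{i=1}^N\theta_iQ_i(z)\ge0\quad\text{for all }z\in\R^N,
\end{equation}
and the \emph{strict} cubic condition if the inequality is strict for $z\neq0$. Both properties are preserved when $B$ is multiplied on either side by a positive diagonal matrix. Species with different dispersal rates are therefore covered, after dividing each equation by its rate.

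For a bounded periodic function $h$ let
$$
\lambda_1(h)=\inf_{\phi}\ -\frac{\int_\CC(\M[\phi]+h\phi)\phi}{\int_\CC\phi^2},
$$
the infimum being over bounded periodic $\phi\not\equiv0$. A nonnegative bounded periodic solution $p$ of \eqref{nonlocal} is called \emph{uninvadable} if $\lambda_1(a_i-(Bp)_i)\ge0$ for every $i$. This is automatic for the species that are present, and it says that the absent ones cannot grow when rare.

\begin{theorem}\label{thmA}
Assume that $J$ satisfies \eqref{J1} and that $B$ satisfies the strict cubic condition.

{\rm(a)} If the $a_i$ are periodic, then \eqref{nonlocal} has exactly one uninvadable solution $p$. A periodic coexistence state exists if and only if all components of $p$ are positive.

{\rm(b)} Let the $a_i$ be arbitrary bounded functions. If \eqref{nonlocal} has a coexistence state whose components are bounded away from zero, then it has no other coexistence state. This applies in particular to a periodic coexistence state.
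\end{theorem}

For $N=n=1$ this gives the existence and uniqueness statements of \cite{CDM} for the logistic nonlinearity. It was asked there whether periodicity matters for uniqueness. Part (b) shows that it can be replaced by the existence of one solution with positive infimum. Without a hypothesis of this kind the answer depends on the dimension, already for a single local equation; see Rossi and Tough \cite{RT}.

Our main result is that the cubic condition cannot be weakened.

\begin{theorem}\label{thmB}
Let $n\ge2$, let $J$ satisfy \eqref{J1}, \eqref{J2}, and fix $\Omega$ and the boundary condition. If $B$ is irreducible and invertible, the following are equivalent.

{\rm(a)} $B$ satisfies the cubic condition.

{\rm(b)} For every lattice and all smooth periodic $a_i$, problem \eqref{nonlocal} has at most one periodic coexistence state.

{\rm(c)} For all smooth $a_i$, problem \eqref{local} has at most one coexistence state.

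\noindent If {\rm(a)} fails, the number of coexistence states in {\rm(b)} and {\rm(c)} can be arbitrarily large.
\end{theorem}

For two competitors the cubic condition is $b_{12}b_{21}\le b_{11}b_{22}$, as in \cite{HN,BL}. For three competitors even a symmetric positive definite matrix may violate it. Indeed, let $b_{ii}=1$ and $b_{ij}=\alpha$ for $i\ne j$, with $179/186<\alpha<1$. Summing $Q_i$ over the cyclic permutations of $(3,3,-5)$ gives $179-186\alpha<0$ for each $i$.

The predator--prey matrix
\begin{equation}\label{Bpp}
B=\begin{pmatrix}1&b\\-c&1\end{pmatrix},\qquad b,c>0,
\end{equation}
satisfies Volterra's condition for all $b$ and $c$. In heterogeneous habitats there is nevertheless a finite threshold, and it is already seen in the one dimensional periodic setting of \cite{CDM}.

\begin{theorem}\label{thmC}
Let $B$ be given by \eqref{Bpp}, let $n\ge1$, and let $J$ satisfy \eqref{J1}.

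{\rm(a)} If $bc\le9+6\sqrt3$, then \eqref{nonlocal} has at most one periodic coexistence state, and \eqref{local} has at most one coexistence state.

{\rm(b)} If $bc>9+6\sqrt3$ and \eqref{J2} holds, there are smooth periodic $a_1,a_2$ for which \eqref{nonlocal} has two stable periodic coexistence states. The same is true for \eqref{local} on any torus, and on any $\Omega$ when $n\ge2$.
\end{theorem}

Part (a) applies in particular to the classical system
\begin{equation}\label{classical}
\left\{\begin{aligned}
-\Delta u&=u(\lambda-u-bv)&&\text{in }\Omega,\\
-\Delta v&=v(\mu+cu-v)&&\text{in }\Omega,\\
u&=v=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
in which $\lambda$ and $\mu$ are real constants. The existence theory for \eqref{classical} goes back to Blat and Brown \cite{BB} and Dancer \cite{Dancer}. Uniqueness was proved on an interval by L\'opez-G\'omez and Pardo \cite{LP}, and among radial solutions by Dancer, L\'opez-G\'omez, and Ortega \cite{DLO}. To our knowledge the question has remained open for general domains. The habitats of Theorem~\ref{thmC}(b) do not decide it, since they treat the two species differently. A separate construction gives the answer.

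\begin{theorem}\label{thmD}
There is $b_0>0$ with the following property. For all $b,c\ge b_0$, $n\ge2$, and $K\ge1$, there are a smooth bounded connected open set $\Omega\subset\R^n$ and constants $\lambda>\mu>0$ such that \eqref{classical} has at least $K$ stable coexistence states.
\end{theorem}

The domain is a ball with finitely many small holes. We do not know whether a convex example exists, nor the optimal threshold on $b$ and $c$ for constant coefficients.

The idea of estimating differences in $L^3$ is due to He and Ni \cite{HN}, and its nonlocal form, for ordered pairs of solutions, to Bai and Li \cite{BL}. We observe that no ordering is needed, and we show that the resulting inequality is the only obstruction to multiplicity. The reduction to finitely many patches is in the spirit of the work on dumbbell domains of Matano and Mimura \cite{MM} and Morita and Jimbo \cite{MJ}.

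Section~\ref{sec:unique} contains the proof of Theorem~\ref{thmA} and of the remaining uniqueness statements. In section~\ref{sec:pert} we explain how equilibria of finite networks give solutions of \eqref{nonlocal} and \eqref{local}. Theorems~\ref{thmB} and~\ref{thmC} are proved in section~\ref{sec:fail}, and Theorem~\ref{thmD} in section~\ref{sec:const}. A perturbation lemma is proved in the appendix.

\section{Existence and uniqueness of solutions}\label{sec:unique}

We begin with two remarks on a bounded periodic solution $u\ge0$ of $\M[u]+hu=0$, where $h$ is bounded and periodic. First, either $u=0$ a.e.\ or $u$ is bounded away from zero. Indeed, $J\star u\le Cu$, this inequality can be iterated, and a high even convolution power of $J$ is bounded below on any given ball. Second, if $u>0$ then $\lambda_1(h)=0$, because
$$
-\int_\CC(\M[\phi]+h\phi)\phi=\frac12\int_\CC\int_{\R^n}J(x-y)u(x)u(y)\Big(\frac{\phi(x)}{u(x)}-\frac{\phi(y)}{u(y)}\Big)^2dy\,dx .
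$$

Throughout this section
$$
\eta(r)=\frac{(r-1)|r-1|}{r},\qquad r>0 .
$$
Since $\eta'(r)=|1-r^{-2}|$, this function is strictly increasing. Suppose that $u,p>0$ are bounded and solve
\begin{equation}\label{twolinear}
\M[u]+hu=0,\qquad \M[p]+\tilde hp=0,
\end{equation}
and put $z=u-p$, $r=u/p$. Then $p\,(J\star u)-u\,(J\star p)=(\tilde h-h)up$ and $up\,\eta(r)=z|z|$. Hence
\begin{equation}\label{identity}
\big((\tilde h-h)z|z|\big)(x)=\eta(r(x))\int_{\R^n}J(x-y)p(x)p(y)\big(r(y)-r(x)\big)\,dy .
\end{equation}

\begin{lemma}\label{lem:cubic}
Let $u,p\ge0$ and $h,\tilde h$ be bounded periodic functions satisfying \eqref{twolinear}, with $\lambda_1(h)\ge0$ and $\lambda_1(\tilde h)\ge0$. Then $z=u-p$ satisfies
$$
\int_\CC(\tilde h-h)z|z|\le0 .
$$
If $u,p>0$ and equality holds, then $h=\tilde h$ a.e.
\end{lemma}

\begin{proof}
If $p=0$, the integral equals $\int_\CC(\M[u]+\tilde hu)u\le0$. The case $u=0$ is symmetric. If $u,p>0$, we integrate \eqref{identity} and exchange $x$ and $y$ to obtain
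$$
\int_\CC(\tilde h-h)z|z|=-\frac12\int_\CC\int_{\R^n}J(x-y)p(x)p(y)\big(r(y)-r(x)\big)\big(\eta(r(y))-\eta(r(x))\big)\,dy\,dx .
$$
This is nonpositive. If it vanishes, $r$ is invariant under a set of translations of positive measure. Such a set generates $\R^n$, so $r$ is constant and $h=\tilde h$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $n\ge1$ and assume \eqref{J1}. If $B$ is invertible and satisfies \eqref{cubic}, then \eqref{nonlocal} has at most one periodic coexistence state, and \eqref{local} has at most one coexistence state.
\end{proposition}

\begin{proof}
Let $u,p$ be two such states and $z=u-p$. In the nonlocal case we apply Lemma~\ref{lem:cubic} to the $i$th components, for which $\tilde h-h=(Bz)_i$. It gives $\int_\CC Q_i(z)\le0$, with equality only if $(Bz)_i=0$.

In the local case $r=u_i/p_i$ is positive and $C^1$ on $\overline\Omega$, by Hopf's lemma, and $\nabla\cdot(p_i^2\nabla r)=u_ip_i(Bz)_i$. Multiplying by $\eta(r)$ we get
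$$
\int_\Omega Q_i(z)=-\int_\Omega p_i^2\,\eta'(r)|\nabla r|^2\le0 .
$$
Again equality forces $r$ to be constant, so that $(Bz)_i=0$.

In both cases \eqref{cubic} shows that equality holds for every $i$. Thus $Bz=0$, and $z=0$.
\end{proof}

In the rest of this section the strict condition is in force. By homogeneity there is $\kappa>0$ with
\begin{equation}\label{strict}
\sum_i\theta_iQ_i(z)\ge\kappa|z|^3\quad\text{for all }z\in\R^N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}{\rm(a)}]
Uniqueness follows from Lemma~\ref{lem:cubic} and \eqref{strict}. Periodic coexistence states are uninvadable, so only existence remains to be proved.

Consider first the scalar equation $\M[u]+u(a-u)=0$, with $a$ bounded and periodic. The flow of $u_t=\M[u]+u(a-u)$ on nonnegative bounded periodic functions preserves order and does not increase
$$
E(u)=\int_\CC\Big(-\frac12(\M[u]+au)u+\frac13u^3\Big).
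$$
The solution starting from a constant $M>\|a\|_\infty$ decreases to a steady state $\Theta(a)$. If $\Theta(a)>0$, it is uninvadable. If $\Theta(a)=0$, every solution with initial values in $[0,M]$ tends to zero, so $E\ge0$ on such data. Applying this to $t|\phi|$ and letting $t\to0$ gives $\lambda_1(a)\ge0$. So $\Theta(a)$ is uninvadable in this case too.

For $z=\Theta(a)-\Theta(\tilde a)$, Lemma~\ref{lem:cubic} gives $\int_\CC|z|^3\le\int_\CC(a-\tilde a)z|z|$. By H\"older's inequality,
\begin{equation}\label{nonexp}
\|\Theta(a)-\Theta(\tilde a)\|_{L^3(\CC)}\le\|a-\tilde a\|_{L^3(\CC)} .
\end{equation}
Hence $\Theta$ extends continuously to periodic $L^3$ functions. The equation, the sign of $\Theta(a)$, and the inequality $\int_\CC(\M[\phi]+(a-\Theta(a))\phi)\phi\le0$ for bounded periodic $\phi$ all pass to the limit.

By Taylor's formula and \eqref{strict},
$$
\sum_i\theta_i|z_i-t(Bz)_i|^3\le\sum_i\theta_i|z_i|^3-(3\kappa t-Ct^2)|z|^3,\qquad 0<t\le1 .
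$$
Fix $t>0$ small. In view of \eqref{nonexp}, the map
$$
T(u)_i=t\,\Theta\big(a_i+t^{-1}u_i-(Bu)_i\big)
$$
is a strict contraction for the norm $(\sum_i\theta_i\int_\CC|u_i|^3)^{1/3}$. Its fixed point $p\ge0$ solves \eqref{nonlocal} and satisfies the inequalities that define an uninvadable solution.

It remains to see that $p$ is bounded. Multiply the $i$th equation by $\theta_ip_i$, sum, and use \eqref{strict}. This gives $|p|^2\le C(|p|+J\star|p|)$ a.e. Therefore $\|p\|_{L^{2q}(\CC)}^2\le2C\|p\|_{L^q(\CC)}$ for all $q\ge3$, and iteration yields $p\in L^\infty$.
\end{proof}

For solutions that are not periodic we need a slowly varying weight.

\begin{lemma}\label{lem:weight}
For every $\delta>0$ there is a positive $W\in L^1(\R^n)$ such that
$$
\int_{\R^n}J(x-y)|W(y)-W(x)|\,dy\le\delta\,W(x)\quad\text{for all }x .
$$
\end{lemma}

\begin{proof}
Let $W_0(x)=e^{-\eps|x|}$, $W_{k+1}=J\star W_k$, and $W=\sum_{k\ge0}(1+\eps)^{-k}W_k$. Then $W\in L^1$, $J\star W\le(1+\eps)W$, and $W(y)\ge e^{-\eps|x-y|}W(x)$. Since $|W(y)-W(x)|=W(y)-W(x)+2(W(x)-W(y))^+$, the integral is at most
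$$
\Big(\eps+2\int_{\R^n} J(y)\big(1-e^{-\eps|y|}\big)\,dy\Big)W(x).
$$
The factor in parentheses tends to zero with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}{\rm(b)}]
Let $p$ be the given state, let $u$ be any coexistence state, and put $z=u-p$. Fix $i$ and let $r=u_i/p_i$. We multiply \eqref{identity} by the weight $W$ of Lemma~\ref{lem:weight} and integrate. The double integral converges absolutely, since $J\star u_i\le Cu_i$, $J\star p_i\le Cp_i$, and $u_ip_i|\eta(r)|=z_i^2$ is bounded. Exchanging $x$ and $y$ we find
$$
\int WQ_i(z)=\frac12\iint J(x-y)p_i(x)p_i(y)\,I(x,y)\,dx\,dy,
$$
where
$$
I(x,y)=-\big(r(y)-r(x)\big)\big(W(y)\eta(r(y))-W(x)\eta(r(x))\big).
$$
To estimate the symmetric function $I$, suppose that $r(y)\ge r(x)$, and let $t$ be the larger of $|r(x)-1|$ and $|r(y)-1|$. As $\eta$ is increasing,
$$
I(x,y)\le|W(y)-W(x)|\,\frac{r(y)-r(x)}{r(y)}\,\big(r(y)-1\big)^2\le4t^3|W(y)-W(x)| .
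$$
The last step holds because the fraction is always at most $1$, and is at most $4t$ when $t\le1/2$. Since $p_i$ is bounded above and away from zero, Lemma~\ref{lem:weight} gives $\int WQ_i(z)\le C\delta\int W|z_i|^3$, with $C$ independent of $\delta$. By \eqref{strict},
$$
\kappa\int W|z|^3\le C\delta\int W|z|^3<\infty .
$$
Taking $\delta$ small we conclude that $z=0$.
\end{proof}

\section{Some perturbation theory}\label{sec:pert}

A \emph{network} in $\Omega$ consists of the following data for each species $i$.
\begin{itemize}
\item Finitely many nonnegative functions $\varphi_{i\alpha}\in C_c^\infty(\Omega)$ with pairwise disjoint supports, such that each \emph{patch} $D_{i\alpha}=\{\varphi_{i\alpha}>0\}$ is nonempty and connected.
\item Conductances $\gamma^i_{\alpha\beta}=\gamma^i_{\beta\alpha}\ge0$. For each pair with $\gamma^i_{\alpha\beta}>0$ there is a smooth compact arc in $\Omega$ from a point of $D_{i\alpha}$ to a point of $D_{i\beta}$ that misses the closures of the other patches of species $i$. These arcs are pairwise disjoint.
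\item A function $g_i\in C^\infty(\overline\Omega)$.
\end{itemize}
Patches and arcs of different species may overlap freely. With $m_{i\alpha}=\int\varphi_{i\alpha}^2$, the network defines the ordinary differential equations
\begin{equation}\label{network}
m_{i\alpha}\dot X_{i\alpha}=\sum_\beta\gamma^i_{\alpha\beta}(X_{i\beta}-X_{i\alpha})+X_{i\alpha}\int_\Omega\varphi_{i\alpha}^2\Big(g_i-\sum_{j,\beta}b_{ij}X_{j\beta}\varphi_{j\beta}\Big).
\end{equation}
Nondegeneracy and stability of an equilibrium refer to its Jacobian matrix. We call an equilibrium positive if all its coordinates are positive.

\begin{proposition}\label{prop:network}
Suppose that \eqref{network} has $K$ positive equilibria that are nondegenerate (respectively stable). Then for some smooth $a_i$, problem \eqref{local} has at least $K$ nondegenerate (respectively stable) coexistence states. If the functions $\varphi_{i\alpha}$, the arcs, and the conductances do not depend on $i$, we can arrange that $a_i-a_j=\eps(g_i-g_j)$ for a constant $\eps>0$.
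\end{proposition}

The proof relies on a lemma that will be used twice. For $k\in\mathbb N\cup\{\infty\}$ and each $i$, let $\HH_i^k$ be a closed subspace of $H^1(\Omega)$ that is invariant under $U\mapsto(U-t)^+$ for every $t\ge0$. Let
$$
\EE_i^k(U,\psi)=\int_\Omega\big(\sigma_i^k\nabla U\cdot\nabla\psi+V_i^kU\psi\big),
$$
where $\sigma_i^k,V_i^k\in L^\infty$, $V_i^k\ge0$, and the $\sigma_i^k$ have a common positive lower bound. Denote by $R_i^kf$ the element $U\in\HH_i^k$ such that $\EE_i^k(U,\psi)+\int U\psi=\int f\psi$ for all $\psi\in\HH_i^k$. Given bounded functions $g_i$ and $\rho_i^k\ge0$, with $\rho_i^k>0$ for finite $k$, set
$$
F_i^k(U)=(\rho_i^k)^2U_i\Big(g_i-\sum_jb_{ij}\rho_j^kU_j\Big),
$$
and consider the problem
\begin{equation}\label{Pk}
U_i\in\HH_i^k\cap L^\infty,\qquad\EE_i^k(U_i,\psi)=\int_\Omega F_i^k(U)\psi\quad\text{for all }\psi\in\HH_i^k .
\end{equation}
A complex number $\zeta$ is an eigenvalue at a solution $U$ if there is a bounded $\Psi\ne0$, with $\Psi_i$ in the complexification of $\HH_i^k$, such that
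$$
\EE_i^k(\Psi_i,\psi)+\zeta\int_\Omega(\rho_i^k)^2\Psi_i\psi=\int_\Omega\big(DF^k(U)\Psi\big)_i\psi\quad\text{for all $i$ and }\psi\in\HH_i^k .
$$
We call $U$ nondegenerate if $0$ is not an eigenvalue, and stable if no eigenvalue has nonnegative real part.

\begin{lemma}\label{lem:pert}
Assume that $R_i^k\to R_i^\infty$ strongly in $L^2(\Omega)$ and that $\rho_i^k\to\rho_i^\infty$ uniformly. Let $U^\infty$ be a nondegenerate (respectively stable) solution of \eqref{Pk} for $k=\infty$, whose components are positive a.e. Then for large $k$ there are nonnegative nondegenerate (respectively stable) solutions $U^k$ of \eqref{Pk} converging to $U^\infty$ in $L^2$.
\end{lemma}

We postpone its proof to the appendix.

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Let $\HH=H_0^1(\Omega)$ in the Dirichlet case and $\HH=H^1(\Omega)$ otherwise.

We first realize the conductances. Fix a species and drop the index $i$. For each arc $e$, joining $D_\alpha$ to $D_\beta$, choose $0\le\sigma_e\in C_c^\infty(\Omega)$ positive on $e$. We take the supports pairwise disjoint and away from the closures of the other patches. By Poincar\'e's inequality in a neighborhood of $e$,
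$$
\inf\Big\{\int\sigma_e|\nabla U|^2:\ U\in H^1(\Omega),\ U=0\text{ on }D_\alpha,\ U=1\text{ on }D_\beta\Big\}>0,
$$
and we normalize $\sigma_e$ so that this infimum equals $\gamma_{\alpha\beta}$. For $\tau>0$ put $\sigma=\tau+\sum_e\sigma_e$, and define the quadratic form
$$
C_\tau(X)=\min\Big\{\int\sigma|\nabla U|^2:\ U\in\HH,\ U=X_\alpha\text{ on }D_\alpha\text{ for all }\alpha\Big\}.
$$
The minimizer is unique and linear in $X$. We call it the extension of $X$. Clearly $C_\tau(X)\ge\sum_{\alpha<\beta}\gamma_{\alpha\beta}(X_\alpha-X_\beta)^2$. Almost optimal functions for the separate arcs can be glued with cutoff functions, because the supports of the $\sigma_e$ are disjoint. Hence $C_\tau(X)$ converges to this lower bound as $\tau\to0$.

Now replace the first sum in \eqref{network} by $-\frac12\partial C^i_\tau/\partial X_{i\alpha}$. For a small $\tau$, which we fix, the modified system still has $K$ positive nondegenerate (respectively stable) equilibria.

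The extension of a positive vector $X$ is bounded and positive a.e. Indeed, truncation shows that extension preserves order and produces bounded functions. So it is enough to consider the extension $U$ of $(1,\dots,1)$, which equals $1$ unless $\HH=H_0^1$. In that case, comparison with $\min(U+t\psi,1)$ for $\psi\ge0$ shows that $U$ is a nonnegative supersolution of $\nabla\cdot(\sigma\nabla U)=0$. It is positive by the strong maximum principle.

Next put $\rho_i=\sum_\alpha\varphi_{i\alpha}$ and
$$
\rho_{i,\eps}=(\rho_i^2+\eps\sigma_i)^{1/2},\qquad a_i=\eps g_i-\frac{\Delta\rho_{i,\eps}}{\rho_{i,\eps}},\qquad u_i=\eps\rho_{i,\eps}U_i .
$$
The function $\rho_{i,\eps}$ is smooth, positive, and constant near $\partial\Omega$. Problem \eqref{local} becomes
\begin{equation}\label{weighted}
-\nabla\cdot\big((\eps^{-1}\rho_i^2+\sigma_i)\nabla U_i\big)=\rho_{i,\eps}^2U_i\Big(g_i-\sum_jb_{ij}\rho_{j,\eps}U_j\Big),
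\end{equation}
with the same boundary condition. For $\eps=1/k$ this has the form \eqref{Pk}, with $\HH_i^k=\HH$. The eigenvalues of the linearization of \eqref{local} are $\eps$ times those of \eqref{Pk}.

For $k=\infty$ take $\rho_i^\infty=\rho_i$ and $\EE_i^\infty(U,\psi)=\int\sigma_i\nabla U\cdot\nabla\psi$, and let $\HH_i^\infty$ consist of the functions in $\HH$ that are constant on each $D_{i\alpha}$. For $f\in L^2$, the functions $R_i^kf$ are bounded in $H^1$ and satisfy $\int\rho_i^2|\nabla R_i^kf|^2\le C/k$. Their weak limits therefore lie in $\HH_i^\infty$. Testing with $\psi\in\HH_i^\infty$ identifies every such limit with $R_i^\infty f$. Thus $R_i^k\to R_i^\infty$ strongly in $L^2$.

Since $F_i^\infty$ vanishes outside the patches of species $i$, the solutions of the limit problem are exactly the extensions of the equilibria of the modified system. For the same reason their eigenvalues are those of the corresponding Jacobian matrices. Lemma~\ref{lem:pert} now gives $K$ distinct solutions of \eqref{weighted} for large $k$, with nonnegative and nonzero components. They are smooth by elliptic regularity and positive by the strong maximum principle. The last assertion follows by taking the same $\sigma_i$ for all $i$.
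\end{proof}

The passage to nonlocal dispersal uses habitats of large period. After a linear change of variables, \eqref{J1} and \eqref{J2} allow us to assume that $\int y_ky_lJ(y)\,dy=2\delta_{kl}$.

\begin{proposition}\label{prop:nonlocal}
Assume \eqref{J1} and \eqref{J2}. Suppose that \eqref{local}, on $\R^n/2\pi\Z^n$ and with smooth $a_i$, has $K$ nondegenerate (respectively stable) coexistence states. Then, for small $\eps>0$, problem \eqref{nonlocal} with coefficients $\eps^2a_i(\eps x)$ has at least $K$ periodic (respectively stable periodic) coexistence states.
\end{proposition}

\begin{proof}
We look for solutions of the form $\eps^2u(\eps x)$. Writing $F(u)_i=u_i(a_i-(Bu)_i)$, we must solve $\M_\eps[u]+F(u)=0$ on the torus, where $-\M_\eps$ is the Fourier multiplier
$$
m_\eps(\xi)=\eps^{-2}\int_{\R^n} J(y)\big(1-\cos(\eps\,\xi\cdot y)\big)\,dy .
$$
We have $m_\eps(\xi)\to|\xi|^2$ for each $\xi$, and $m_\eps(\xi)\ge c_0\min(|\xi|^2,\eps^{-2})$ for some $c_0>0$. Hence $R_\eps=(1-\M_\eps)^{-1}$ converges to $R_0=(1-\Delta)^{-1}$ in operator norm on every $H^s$.

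Take $s>n/2$. The quadratic maps $u\mapsto u-R_\eps(u+F(u))$ then converge in $C^1$ on bounded sets of $(H^s)^N$. At each of the given states the derivative of the limit map is invertible, by the Fredholm alternative. These zeros therefore persist. The perturbed zeros $u^\eps$ converge uniformly, so they are positive and distinct.

For stability, let $\operatorname{Re}\zeta\ge0$. If $|\zeta|>\|DF(u^\eps)\|$, then $\zeta-\M_\eps-DF(u^\eps)$ is invertible in $L^2$, because $\M_\eps$ is self-adjoint and nonpositive. For bounded $\zeta$, its product with $R_\eps$ is $I-R_\eps(1+DF(u^\eps)-\zeta)$. This converges in norm, uniformly in $\zeta$, to an operator that is invertible when the limit state is stable.
\end{proof}

\section{Multiplicity when the cubic condition fails}\label{sec:fail}

We give each species two patches, weakly connected to each other. In one state every species is concentrated in its first patch, and in the other state in its second patch. Below, $z^\pm$ denote the componentwise positive and negative parts of $z$.

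\begin{lemma}\label{lem:two}
Let $z\in L^\infty(\Omega;\R^N)$. Assume that, for each $i$, the functions $z_i^+$ and $z_i^-$ are compactly supported in disjoint connected open sets $O_i^+,O_i^-\subset\Omega$, and that
\begin{equation}\label{negative}
\int_{\{z_i>0\}}Q_i(z)<0,\qquad\int_{\{z_i<0\}}Q_i(z)<0 .
\end{equation}
Assume also that the two matrices $G^\pm=\big(b_{ij}\int(z_i^\pm)^2z_j^\pm\big)$ are invertible. Then some network in $\Omega$ has two positive nondegenerate equilibria. If $B$ is given by \eqref{Bpp}, they are stable.
\end{lemma}

\begin{proof}
Approximate $z_i^\pm$ in $L^3$ by nonnegative functions $\varphi_i^\pm\in C_c^\infty(O_i^\pm)$ with connected positivity sets. The integrals in \eqref{negative} equal $\int(z_i^\pm)^2(B(z^\pm-z^\mp))_i$. So for a close approximation
$$
\ell_i^\pm:=\int(\varphi_i^\pm)^2\big(B(\varphi^\pm-\varphi^\mp)\big)_i<0,
$$
and the matrices $G^\pm$, formed now with $\varphi^\pm$, remain invertible. Choose a smooth $g_i$ equal to $(B\varphi^\pm)_i$ on the support of $\varphi_i^\pm$. Join the two patches of each species by an arc of conductance $\gamma$. With $w_j=X_j^+\varphi_j^++X_j^-\varphi_j^-$, system \eqref{network} reads
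$$
m_i^\pm\dot X_i^\pm=\gamma(X_i^\mp-X_i^\pm)+X_i^\pm L_i^\pm(X),\qquad L_i^\pm(X)=\int(\varphi_i^\pm)^2\big(B(\varphi^\pm-w)\big)_i .
$$

For $\gamma=0$ consider the point $X_i^+=1$, $X_i^-=0$. There $L_i^+=0$ and $L_i^-=\ell_i^-<0$, so it is an equilibrium. The Jacobian of the right-hand side is block triangular, with diagonal blocks $-G^+$ and $\operatorname{diag}(\ell_i^-)$. The equilibrium is thus nondegenerate and persists for small $\gamma>0$. It becomes positive, since
$$
X_i^-=\frac{\gamma X_i^+}{\gamma-L_i^-(X)}>0 .
$$
Exchanging the signs gives a second equilibrium.

If $B$ is given by \eqref{Bpp}, then $G^\pm$ has positive diagonal and $G^\pm_{12}G^\pm_{21}\le0$. After its rows are divided by the $m_i^\pm$, it still has positive trace and determinant. Both equilibria are therefore stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{prop:unique}, (a) implies (b) and (c). Suppose that (a) fails, and write $Q=(Q_1,\dots,Q_N)$. We claim that there are $z^1,\dots,z^m\in\R^N$ such that
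\begin{equation}\label{sum}
\sum_{k=1}^mQ_i(z^k)<0\quad\text{for every }i .
\end{equation}
Since $Q(tz)=|t|^3Q(z)$, the finite sums of values of $Q$ form a convex cone. If this cone missed the open negative orthant, the separation theorem would give $\theta\ge0$, $\theta\neq0$, with $\theta\cdot Q\ge0$ on $\R^N$. Suppose $\theta_i>0=\theta_j$. Taking $z=e_i+te_j$ with $t\in\R$ arbitrary, we get $b_{ij}=0$. As $B$ is irreducible, all the $\theta_i$ must be positive. This contradicts the failure of (a) and proves the claim.

Append to the list the vectors $te_1,\dots,te_N$, with $t>0$ so small that \eqref{sum} is preserved. Inside any given ball of $\Omega$, place disjoint closed balls $E_k^+,E_k^-$, one pair for each vector of the list. We take them of equal volume $\omega$ and with centers on a line. Define $z=\pm z^k$ on $E_k^\pm$ and $z=0$ elsewhere.

Since $Q$ is even, both integrals in \eqref{negative} equal $\omega\sum_kQ_i(z^k)<0$. Since $n\ge2$, the balls where $z_i>0$ can be joined by thin tubes on one side of the line, and those where $z_i<0$ on the opposite side. This provides the sets $O_i^\pm$. Finally, the appended vectors contribute $\omega t^3\operatorname{diag}(b_{ii})$ to $G^+=G^-$, so this matrix is invertible for all but finitely many $t$.

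Lemma~\ref{lem:two} thus gives a network, contained in the given ball, with two positive nondegenerate equilibria. The union of $l$ such networks, in balls with disjoint closures, has $2^l$ of them. Propositions~\ref{prop:network} and~\ref{prop:nonlocal} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\nu=\sqrt{bc}$ and write $z=(\sqrt b\,x,\sqrt c\,y)$. Then $Q_1(z)=b^{3/2}q_1$ and $Q_2(z)=c^{3/2}q_2$, where
$$
q_1=x|x|(x+\nu y),\qquad q_2=y|y|(y-\nu x).
$$
If $\max(|x|,|y|)=1$ and $\min(|x|,|y|)=t$, then
\begin{equation}\label{q12}
q_1+q_2=|x|^3+|y|^3+\nu xy(|x|-|y|)\ge1+t^3-\nu t(1-t),
\end{equation}
with equality at $(x,y)=(t,1)$. For $0<t<1$ and $s=t+1/t>2$ we have
$$
\Big(\frac{1+t^3}{t(1-t)}\Big)^2=\frac{(s+2)(s-1)^2}{s-2}.
$$
The right-hand side attains its minimum where $s^2-2s-2=0$, that is, at $s=1+\sqrt3$. The minimum value is $9+6\sqrt3$. Hence the cubic condition holds when $bc\le9+6\sqrt3$. As $\det B=1+bc>0$, part (a) follows from Proposition~\ref{prop:unique}.

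If $bc>9+6\sqrt3$, choose $t\in(0,1)$ for which the right-hand side of \eqref{q12} is negative. The rotation $(x,y)\mapsto(-y,x)$ exchanges $q_1$ and $q_2$. Consider the cyclic list
$$
(t,1),\quad(-1,t),\quad(-t,-1),\quad(1,-t).
$$
The sum of $q_i$ over any two consecutive points is $1+t^3-\nu t(1-t)<0$. Moreover, each coordinate is positive at two consecutive points and negative at the other two.

Let $z$ take the four corresponding values on four small disjoint balls of equal volume, and let it vanish elsewhere. If $n=1$, we place these intervals around the circle in the order of the list. Then the sets $O_i^\pm$ exist and \eqref{negative} holds. The matrices $G^\pm$ are invertible because of their sign pattern. Part (b) follows from Lemma~\ref{lem:two} and Propositions~\ref{prop:network} and~\ref{prop:nonlocal}.
\end{proof}

\section{Multiplicity when the coefficients are constant}\label{sec:const}

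A potential common to both species can be produced by small holes, a phenomenon studied by Cioranescu and Murat \cite{CM}. We use the following form of it.

\begin{theorem}[Dal Maso and Malusa \cite{DM}]\label{thmDM}
Let $\Omega\subset\R^n$ be a ball, $n\ge2$, and let $V>0$ be smooth on $\overline\Omega$. There are sets $\Omega_k$, each obtained by removing from $\Omega$ finitely many disjoint closed balls contained in $\Omega$, with the following property. For every $f\in L^2(\Omega)$, the solutions $w_k\in H_0^1(\Omega_k)$ of $-\Delta w_k=f$, extended by zero, converge weakly in $H_0^1(\Omega)$ to the solution $w\in H_0^1(\Omega)$ of $-\Delta w+Vw=f$.
\end{theorem}

We therefore need a network that is shared by the two species, with growth rates differing by a constant. We first find one without self-limitation.

\begin{lemma}\label{lem:hexagon}
On a cycle with six vertices there are conductances $\gamma_{\alpha\beta}=\gamma_{\beta\alpha}>0$, volumes $m_\alpha>0$, and numbers $\delta_\alpha\in\R$ such that the system
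\begin{equation}\label{hexagon}
\begin{aligned}
m_\alpha\dot u_\alpha&=\sum_{\beta\sim\alpha}\gamma_{\alpha\beta}u_\beta-m_\alpha u_\alpha(\delta_\alpha+v_\alpha),\\
m_\alpha\dot v_\alpha&=\sum_{\beta\sim\alpha}\gamma_{\alpha\beta}v_\beta-m_\alpha v_\alpha(\delta_\alpha+1-u_\alpha)
\end{aligned}
\end{equation}
has two positive stable equilibria.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Take $0\le\varphi\in C_c^\infty(\R^n)$, positive exactly on a ball, and normalized by $\int\varphi^2=\int\varphi^3$. By dilation we obtain $\varphi_\alpha$ with $\int\varphi_\alpha^2=\int\varphi_\alpha^3=m_\alpha$. Center these functions at the vertices of a large regular hexagon, and use the slightly shortened sides as arcs. Both species receive these patches and the conductances of Lemma~\ref{lem:hexagon}. Choose $g_1$ equal to $m_\alpha^{-1}\sum_{\beta\sim\alpha}\gamma_{\alpha\beta}-\delta_\alpha$ on the support of $\varphi_\alpha$, and let $g_2=g_1-1$.

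Let $B$ be given by \eqref{Bpp}. In the variables $u_\alpha=cX_{1\alpha}$, $v_\alpha=bX_{2\alpha}$, system \eqref{network} is \eqref{hexagon} with the additional terms $-m_\alpha u_\alpha^2/c$ and $-m_\alpha v_\alpha^2/b$. So it has two positive stable equilibria as soon as $b,c\ge b_0$, for some absolute constant $b_0$.

Take $l$ disjoint copies of this network in a large ball $\Omega$, with $2^l\ge K$. Proposition~\ref{prop:network} gives smooth functions $a_1$ and $a_2=a_1-\eps$ for which the Dirichlet problem \eqref{local} has $K$ stable coexistence states. Choose a constant $\lambda>\max(\eps,\sup a_1)$, and put $\mu=\lambda-\eps$ and $V=\lambda-a_1>0$. Then $a_1=\lambda-V$ and $a_2=\mu-V$.

Let $\Omega_k$ be given by Theorem~\ref{thmDM}. These sets are smooth, and they are connected because $n\ge2$. We apply Lemma~\ref{lem:pert} with $\rho_i^k=\sigma_i^k=1$, with the constants $\lambda,\mu$ in the role of $g_1,g_2$, and with
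$$
\HH_i^k=H_0^1(\Omega_k),\quad V_i^k=0,\qquad\HH_i^\infty=H_0^1(\Omega),\quad V_i^\infty=V .
$$
The solution operators $T_k:f\mapsto w_k$ are nonnegative and self-adjoint, and they converge strongly in $L^2$. Hence $R_i^k=T_k(I+T_k)^{-1}$ converges strongly to $R_i^\infty$. For large $k$ we obtain $K$ distinct stable solutions of \eqref{classical} in $\Omega_k$, with nonnegative and nonzero components. They are coexistence states by the strong maximum principle.
\end{proof}

It remains to construct the cycle. It has two identical halves. The prey of each half feeds a dense colony of predators, which spills over into the other half.

\begin{proof}[Proof of Lemma~\ref{lem:hexagon}]
Label the vertices $A,H,P,A',H',P'$ in cyclic order. For a small $s>0$ set
$$
(m_A,m_H,m_P)=(1,s^{-6},s),\qquad(\delta_A,\delta_H,\delta_P)=\big(0,s^2,-\tfrac9{10}\big),
$$
$$
\gamma_{AH}=\gamma_{HP}=s^{-2},\qquad\gamma_{PA'}=s/5 .
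$$
The remaining data are obtained by exchanging primed and unprimed letters. Introduce new unknowns by
$$
u_H=s^2h,\qquad v_H=s^3y,\qquad v_P=w/s,
$$
and likewise $h',y',w'$. Then \eqref{hexagon} consists of the equations
\begin{align}
s\,\dot u_P&=h-u_Pw+O(s),\label{fast}\\
\dot w&=w\big(u_P-\tfrac1{10}\big)+O(s),\label{mid1}\\
\dot y&=w-y+O(s),\\
\dot u_A&=h-u_Av_A+O(s),\\
\dot v_A&=\tfrac15w'-v_A(1-u_A)+O(s),\label{mid4}\\
s^{-2}\dot h&=u_A+u_P-h+O(s),\label{slow}
\end{align}
together with their six primed counterparts. Each $O(s)$ is $s$ times a polynomial in $s$ and the unknowns. We set $s=0$ on the right-hand sides and solve the equilibrium equations in three stages.

Equation \eqref{fast} gives $u_P=h/w$. The Jacobian $S_1$ with respect to $(u_P,u_{P'})$ has eigenvalues $-w$ and $-w'$.

After this substitution the right-hand side of \eqref{mid1} is $h-w/10$, and \eqref{mid1}--\eqref{mid4} give
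$$
w=y=10h,\qquad u_P=\frac1{10},\qquad v_A=h+2h',\qquad u_A=\frac h{h+2h'} .
$$
Let $S_2$ be the Jacobian of these eight reduced equations at fixed $h,h'>0$. It is block triangular. Its diagonal blocks are $-1/10$, $-1$,
$$
\begin{pmatrix}-v_A&-u_A\\ v_A&u_A-1\end{pmatrix},
$$
and their primed counterparts. The last block has negative trace and determinant $v_A>0$.

Finally, the right-hand sides of \eqref{slow} and of its counterpart become
$$
\frac h{h+2h'}+\frac1{10}-h,\qquad\frac{h'}{h'+2h}+\frac1{10}-h' .
$$
They vanish at $(h,h')=(\frac35,\frac3{10})$. There the Jacobian is
$$
S_3=\begin{pmatrix}-7/12&-5/6\\-4/15&-7/15\end{pmatrix},
$$
which has negative trace and determinant $1/20$.

We have found a positive zero of the twelve right-hand sides at $s=0$. Its Jacobian $M_0$ has determinant $\det S_1\det S_2\det S_3\neq0$. So the zero persists for small $s>0$, with Jacobian $M_s\to M_0$. The eigenvalues of the corresponding equilibrium are the twelve roots $\zeta$ of
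$$
\det\big(M_s-\zeta\operatorname{diag}(sI_2,\,I_8,\,s^{-2}I_2)\big)=0 .
$$
Substitute in turn $\zeta=\xi/s$, $\zeta=\xi$, and $\zeta=s^2\xi$, and multiply by the appropriate power of $s$. As $s\to0$ the polynomial converges, up to nonzero constant factors, to
$$
\xi^{10}\det(S_1-\xi),\qquad\xi^2\det(S_2-\xi),\qquad\det(S_3-\xi),
$$
respectively. By Rouch\'e's theorem the roots are asymptotic to the eigenvalues of $s^{-1}S_1$, $S_2$, and $s^2S_3$. This accounts for all $2+8+2$ of them, and they have negative real parts for small $s$. The equilibrium is therefore stable. Since $h\ne h'$, exchanging primed and unprimed variables gives a second one.
\end{proof}

\section*{Appendix}

Here we prove Lemma~\ref{lem:pert}. Let $q=n+3$, so that $q/2\ge2$ and $q/2>n/2$. Constants do not depend on $k$.

If $U=R_i^kf$ and $\psi=(\pm U-t)^+$ with $t\ge0$, then $\|\psi\|_{H^1}^2\le C\int|f|\psi$. By Stampacchia's truncation argument \cite{St}, the operators $R_i^k$ are uniformly bounded from $L^{q/2}$ to $L^\infty$. They are also uniformly bounded from $L^2$ to $H^1$.

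The self-adjoint operators $Z_k=R_i^k-R_i^\infty$ tend to zero strongly and map the unit ball of $L^2$ into a fixed compact set. Hence $\|Z_k\|^2=\|Z_k^2\|\to0$ in $\mathcal L(L^2)$. The inequality $\|U\|_q\le\|U\|_2^{2/q}\|U\|_\infty^{1-2/q}$ now shows that the $R_i^k$ are compact from $L^{q/2}$ to $L^q$, and that they converge in norm as operators between these spaces.

Let $R^k$ act componentwise. The solutions of \eqref{Pk} are the zeros in $(L^q)^N$ of the quadratic maps
$$
\Phi^k(U)=U-R^k\big(U+F^k(U)\big).
$$
These maps converge to $\Phi^\infty$ in $C^1$ on bounded sets. By the Fredholm alternative, $\zeta$ is an eigenvalue at a solution $U$ if and only if
$$
\Lambda^k(U,\zeta)=I-R^k\big(I+DF^k(U)-\zeta\operatorname{diag}((\rho_i^k)^2)\big)
$$
is not invertible. In particular $D\Phi^\infty(U^\infty)=\Lambda^\infty(U^\infty,0)$ is invertible. The contraction principle gives, for large $k$, nondegenerate zeros $U^k$ converging to $U^\infty$ in $L^q$. They are uniformly bounded in $L^\infty$.

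Let us check their sign. Since $U_i^\infty>0$ a.e., the measure of $E_k=\{U_i^k<0\}$ tends to zero. Test \eqref{Pk} with $\psi=(U_i^k)^-$ and use $|F_i^k(U^k)|\le C|U_i^k|$. With the inequalities of H\"older and Sobolev we get
$$
\|\psi\|_{H^1}^2\le C\int_{E_k}\psi^2\le C|E_k|^{1/q}\|\psi\|_{H^1}^2 .
$$
Thus $\psi=0$ for large $k$.

Finally, suppose that $U^\infty$ is stable. Let $\zeta$ be an eigenvalue at $U^k$ with $\operatorname{Re}\zeta\ge0$ and eigenfunction $\Psi$. Testing with $\overline\Psi$ and using the form of $F^k$, we obtain
$$
\Big|\sum_i\EE_i^k(\Psi_i,\overline\Psi_i)+\zeta\sum_i\|\rho_i^k\Psi_i\|_2^2\Big|\le C\sum_i\|\rho_i^k\Psi_i\|_2^2 .
$$
The first sum is nonnegative, so $|\zeta|\le C$. On the compact set $\{\operatorname{Re}\zeta\ge0,\ |\zeta|\le C\}$, the operators $\Lambda^k(U^k,\zeta)$ converge uniformly in norm to the invertible operators $\Lambda^\infty(U^\infty,\zeta)$. Hence no such eigenvalue exists when $k$ is large. \qed

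\end{document}
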